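\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{paralist,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\qn}{qn}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Queue Layouts of Planar Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{queue number} of a poset is the least number of colors needed to
color its cover edges so that, in some linear extension, no edge nests another
of the same color. In 1997, Heath and Pemmaraju found planar posets with $n$
elements and queue number $\Omega(\sqrt n)$, and conjectured an upper bound of
the same order.

We prove that every $n$-element poset with a planar cover graph has queue
number $\Oh(\sqrt n)$. This settles their conjecture up to a constant factor;
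to our knowledge, no sublinear bound was known. We also construct posets with
$m$ cover edges and queue number $\Omega(\sqrt{m\log m})$. Hence, the
$\Oh(\sqrt m)$ bound for graphs does not extend to posets, which answers a
question of Felsner, Ueckerdt and Wille.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{queue layout}~\cite{HR92} places the vertices of a graph along a line
and distributes the edges among \emph{queues}. Two edges may share a queue
unless both endvertices of one lie strictly between those of the other. The
\emph{queue number} $\qn(G)$ of a graph $G$ is the fewest queues with which
this can be done. For a poset $P$, one lays out the cover graph and insists
that the vertex order be a linear extension of $P$~\cite{HP97}; the resulting
parameter is denoted by $\qn(P)$. A poset is \emph{planar} if its Hasse diagram
can be drawn upward without crossings. A planar poset has a planar cover graph,
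but the converse fails.

For undirected planar graphs, constantly many queues suffice. Alam, Bekos,
Gronemann, Kaufmann and Pupyrev~\cite{ABGKP18} used a partition into levels to
lay out planar $3$-trees in five queues, and from this Dujmovi\'c et
al.~\cite{DJMMUW20} derived a bound of $49$ for all planar graphs (a recent
preprint gives $33$~\cite{Pup26}). Posets behave differently. Heath and
Pemmaraju~\cite{HP97} constructed planar posets with $n$ elements and queue
number about $\sqrt{n/3}$, and conjectured that $\lceil\sqrt n\rceil$ queues are
always enough; we quote the conjecture as restated by Knauer, Micek and
Ueckerdt~\cite{KMU18}. Felsner, Ueckerdt and Wille~\cite{FUW21} list as open
whether an upper bound of order $\sqrt n$ holds at all. They also propose a
route to it. A random vertex order shows that every graph with $m$ edges has
queue number $\Oh(\sqrt m)$~\cite{DW04}, and they ask whether a random linear
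extension achieves the same for posets.

Most earlier work bounds the queue number in terms of the width $w$ or the
height $h$. Every poset has queue number at most
$(w-1)^2+1$~\cite{ABGKP20}, and some require $w^2/8$ queues~\cite{FUW21}. For
planar posets, the bound $4w-1$~\cite{HP97} was improved to
$3w-2$~\cite{KMU18}, and a bound of $\Oh(h)$ is also
known~\cite{DJMMUW20,KMU18}. These results give nothing sublinear in $n$, since
width and height can both be linear in $n$, as they are in the examples of
Heath and Pemmaraju.

\smallskip\noindent\textit{Our Contribution.}
In Section~\ref{sec:upper-bound}, we prove that $\qn(P)\le 800\sqrt n$ whenever
the cover graph of $P$ is planar. Thus, the maximum queue number of an
$n$-element planar poset is $\Theta(\sqrt n)$, which resolves the first problem
of Felsner et al. We do not obtain the leading constant $1$ of the conjecture.
The same proof gives bounds for cover graphs on surfaces and in minor-closed
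classes. In Section~\ref{sec:lower-bound}, we answer their second question in
the negative: there are posets for which no linear extension, random or not,
achieves $\Oh(\sqrt m)$ queues. Table~\ref{table:bounds} collects the old and
the new bounds, and Section~\ref{sec:conclusions} lists what remains open.

\begin{table}[t]
\centering
\caption{Maximum queue number of posets with $n$ elements and $m$ cover edges.
The old upper bounds are the trivial ones.}
\label{table:bounds}
\medskip
\footnotesize
\begin{tabular}{l|ll|ll}
\toprule
& \multicolumn{2}{c|}{Upper bound} & \multicolumn{2}{c}{Lower bound}\\
Cover graph & Old & New & Old & New\\
\midrule
planar diagram & $\Oh(n)$ & $\Oh(\sqrt n)$ [Thm.~\ref{thm:upper}]
 & $\Omega(\sqrt n)$~\cite{HP97} & \\
planar & $\Oh(n)$ & $\Oh(\sqrt n)$ [Thm.~\ref{thm:upper}]
 & $\Omega(\sqrt n)$~\cite{HP97} & \\
bounded genus & $\Oh(n)$ & $\Oh(\sqrt n)$ [Cor.~\ref{cor:more}]
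 & $\Omega(\sqrt n)$~\cite{HP97} & \\
excluded minor & $\Oh(n)$ & $\Oh(n^{2/3})$ [Cor.~\ref{cor:more}]
 & $\Omega(\sqrt n)$~\cite{HP97} & \\
arbitrary & $\Oh(m)$ & & $\Omega(\sqrt m)$~\cite{HP97}
 & $\Omega(\sqrt{m\log m})$ [Thm.~\ref{thm:lower}]\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Preliminaries.}
We use $<$ for the order of a finite poset $P$ and $\prec$ for a linear order of
its elements. The \emph{cover graph} $G$ of $P$ has an edge $(u,v)$ whenever
$u<v$ and no $z$ satisfies $u<z<v$. We call $u$ the \emph{tail} and $v$ the
\emph{head} of this edge. Cover graphs have no triangles. Edges
$(u_1,v_1),\dots,(u_t,v_t)$ form a \emph{$t$-rainbow} if
$u_1\prec\dots\prec u_t\prec v_t\prec\dots\prec v_1$. We rely on two results
about queue layouts.

\begin{lemma}[Heath and Rosenberg~\cite{HR92}]\label{lm:rainbow}
For a fixed vertex order, the minimum number of queues equals the size of a
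largest rainbow. A queue on $n$ vertices has fewer than $2n$ edges.
\end{lemma}

\begin{lemma}[Dujmovi\'c et al.~\cite{DJMMUW20}]\label{lm:graphs}
Graphs of Euler genus $g$ have queue number at most $4g+49$; in particular,
planar graphs have queue number at most $49$. Every proper minor-closed class
has bounded queue number.
\end{lemma}

Our levels will come from a representation of $P$ by intervals. It is a form of
the entropy splitting theorem of Csisz\'ar et al.~\cite{CKLMS90}, which was
applied to sorting by Kahn and Kim~\cite{KK95} and phrased in terms of
intervals by Cardinal et al.~\cite{CFJJM13}. We include the short proof.

\begin{lemma}\label{lm:intervals}
Let the cover graph of $P$ have $m\ge1$ edges and no isolated vertex. There is a
probability distribution on the chains of $P$, under which each element $v$
lies in the random chain with probability $y_v>0$, and there are intervals
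$I_v=(r_v-x_v,\,r_v]\subseteq(0,1]$, such that
\begin{inparaenum}[(i)]
\item $x_vy_v=\deg(v)/(2m)$ for every $v$, and
\item if $u<v$, then every point of $I_u$ is smaller than every point of $I_v$.
\end{inparaenum}
\end{lemma}
\begin{proof}
By compactness, some distribution maximizes $\prod_v y_v^{\deg(v)}$. The uniform
distribution on one-element chains shows that the maximum is positive, so every
$y_v$ is positive. Define $x_v$ by~(i).

Let $C$ be any chain, and consider the distribution that returns $C$ with
probability $\varepsilon$ and otherwise follows the optimal one. The derivative
of $\sum_v\deg(v)\ln y_v$ at $\varepsilon=0$ is
$\sum_{v\in C}\deg(v)/y_v-2m$. By optimality it is not positive, that is,
$\sum_{v\in C}x_v\le1$. Let $r_v$ be the maximum of $\sum_{z\in C}x_z$ over the
chains $C$ whose largest element is $v$. Then $x_v\le r_v\le1$, and $u<v$
implies $r_u+x_v\le r_v$. This gives~(ii).
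\end{proof}

\section{The Upper Bound}
\label{sec:upper-bound}

The goal of this section is a layout with $\Oh(\sqrt n)$ queues for every poset
whose cover graph is planar. Our scheme resembles that of Alam et
al.~\cite{ABGKP18}: split the vertices into levels, order each level by a
layout that is already available, and spend the remaining freedom on the
\emph{binding} edges, which that layout does not control. Their levels are
peeled from the outer face and need not respect a partial order. Ours are
antichains, and we can afford only $\Oh(\sqrt n)$ of them. We therefore first
peel off a set of small width, and then distribute the other elements among
the levels at random.

We begin with the cases of small height and of small width, in the form in
which the general case needs them. At the end of the section, we compare the
construction with earlier level-based layouts. Throughout, $G$ is the cover
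graph of $P$, and $\pi$ is the vertex order of a $q$-queue layout of the
undirected graph $G$. The order $\pi$ need not be a linear extension.

\myparagraph{The Small-Height Case.}
Few antichains can be handled by $\pi$ alone. The next lemma is due to
Pemmaraju~\cite{Pem92}; see also~\cite{KMU18}.

\begin{lemma}\label{lm:levels}
Let $L_1,\dots,L_N$ be disjoint antichains. Suppose that $\prec$ puts $L_i$
before $L_j$ whenever $i<j$, and agrees with $\pi$ on each $L_i$. Then every
rainbow with all endvertices in $L_1\cup\dots\cup L_N$ has at most $2q(N-1)$
edges.
\end{lemma}
\begin{proof}
Traverse the rainbow from the outside in. The level of the left endvertex never
decreases and the level of the right endvertex never increases. Their
difference lies in $\{1,\dots,N-1\}$ and drops whenever one of them changes.
So at most $N-1$ pairs of levels occur.

Consider the edges that belong to one pair. In $\pi$, their left endvertices
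appear in the order of traversal and their right endvertices in the opposite
order. Hence, those edges whose two endvertices are ordered alike by $\pi$ and
$\prec$ form a rainbow in $\pi$, and so do the remaining ones. Each of these
two rainbows has at most $q$ edges.
\end{proof}

\myparagraph{The Small-Width Case.}
We call a set $F$ of cover edges \emph{scattered} if
\begin{enumerate}[{S.}1]
\item no head of an edge of $F$ is smaller than or equal to a tail of an edge
of $F$;
\item no two distinct edges of $F$ have both their tails on a common chain and
their heads on a common chain.
\end{enumerate}
Subsets of scattered sets are scattered. Every rainbow in a linear extension is
scattered. Indeed, S.1 holds because all its tails precede all its heads. If
$(u,v)$ nests $(u',v')$ and the two edges violate S.2, then $u<u'<v'<v$, so
$(u,v)$ is not a cover edge.

We say that $F$ is \emph{$k$-narrow} if its tails can be covered by $k$ chains
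and its heads can be covered by $k$ chains. The following lemma is a
counterpart of the bounds $w^2$ and $4w-1$ of Heath and Pemmaraju~\cite{HP97}.
It needs no upward drawing, and it restricts only the width of the endvertices
of $F$.

\begin{lemma}\label{lm:narrow}
A $k$-narrow scattered set $F$ has at most $k^2$ edges. If $G$ embeds in a
surface of Euler genus $g$, then $|F|\le4k+2g$.
\end{lemma}
\begin{proof}
The first bound is immediate from S.2. For the second, let $D$ consist of the
elements that are smaller than or equal to some tail of $F$, and let $U$
consist of all other elements. Then $D$ is closed downwards, $U$ is closed
upwards, and by S.1 all heads lie in $U$. Take at most $k$ chains of tails and
at most $k$ chains of heads that together cover the endvertices of $F$. Extend
each chain to a directed path of $G$ from its smallest to its largest element.
Each of these paths lies within $D$ or within $U$, so none uses an edge of $F$.
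The paths may share vertices and edges, and we first turn them into disjoint
curves.

Delete all edges that lie neither in $F$ nor on a path. Replace every vertex by
a small round disk, and every edge used by $c\ge1$ paths by $c$ parallel
directed \emph{strands}. At each disk, repeat the following as long as there
are both an unmatched incoming and an unmatched outgoing strand end. Choose one
end of each kind so that the two are consecutive among the unmatched ends
around the disk, and join them by a chord. One side of this chord has no
unmatched end, so no later chord crosses it.

The strands and chords now form pairwise disjoint curves. Each follows a
directed walk of $G$. Hence, no curve is closed, and the disks that a curve
meets correspond to a chain within $D$ or within $U$. The number of curves
starting at a disk is the excess, if any, of outgoing over incoming strands.
This is at most the number of paths with at least one edge that start there.
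If a vertex lies only on one-vertex paths, we regard the center of its disk as
a further curve. Altogether there are at most $2k$ curves, and the disk of
every endvertex of $F$ meets one of them.

The chords divide each such disk into convex regions. In the closure of each
region choose one strand end, or the center if the disk has no strand ends.
Extend every edge of $F$ that arrives at this region by a straight segment to
the chosen point. This creates no crossing. Now contract every curve to a
point. We obtain an embedded graph with at most $2k$ vertices and edge set $F$.
It is bipartite, as each edge joins a curve in $D$ to a curve in $U$, and by
S.2 it has no parallel edges. Euler's formula gives $|F|\le2\cdot2k+2g$.
\end{proof}

\myparagraph{The General Case.}
Isolated elements can be inserted anywhere in a layout, so assume that there
are none and that $G$ has $m\ge1$ edges. Fix an integer $k\ge1$, and let
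$\beta\ge1$ be an integer such that every $k$-narrow scattered set has at most
$\beta$ edges. Put $N=\lceil4m/k\rceil$ and apply Lemma~\ref{lm:intervals}.

An element $v$ is \emph{heavy} if $y_v\ge1/k$, and \emph{light} otherwise. A
chain meets an antichain at most once, so the values $y_v$ on an antichain sum
to at most $1$. Thus, no antichain has more than $k$ heavy elements. By
Dilworth's theorem, the heavy elements can be covered by $k$ chains.

Light elements, in turn, have long intervals. For light $v$, let
$J_v=\{j\in\{1,\dots,N\}: j/N\in I_v\}$ and $s_v=|J_v|$. We have
$Nx_v\ge2\deg(v)/(ky_v)>2$, and therefore
\begin{equation}\label{eq:choices}
s_v\;\ge\;\lfloor Nx_v\rfloor\;\ge\;\frac{Nx_v}{2}\;\ge\;\frac{\deg(v)}{k\,y_v}.
\end{equation}

Every light element $v$ independently chooses a \emph{level} $\ell(v)$,
uniformly from $J_v$, and receives the \emph{time} $\tau(v)=\ell(v)/N$. Every
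heavy element $v$ receives the time $\tau(v)=r_v$. We obtain $\prec$ by sorting
all elements by time and breaking ties according to $\pi$. Since
$\tau(v)\in I_v$ for all $v$, the following invariants hold for every outcome
of the random choices.
\begin{enumerate}[{I.}1]
\item If $u<v$, then $\tau(u)<\tau(v)$; in particular, $\prec$ is a linear
extension.
\item The sets $L_j=\{v\text{ light}:\ell(v)=j\}$ satisfy the assumptions of
Lemma~\ref{lm:levels}.
\item The relative order of the heavy elements does not depend on the choices.
\end{enumerate}

An edge is \emph{heavy} or \emph{light} if both its endvertices are, and
\emph{binding} otherwise. A rainbow of heavy edges is scattered and $k$-narrow,
so it has at most $\beta$ edges. A rainbow of light edges has at most $2q(N-1)$
edges by I.2. It remains to deal with the binding edges. We treat those with a
heavy tail and a light head. For the others, the same proofs apply after
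reversing $<$, $\prec$ and the time axis.

Let $B$ be the set of edges with a heavy tail and a light head. Using I.3, fix
in advance a list of $B$ that is sorted by the order of the tails in $\prec$.
A \emph{placement} is a pair $p=(e,j)$ with $e=(u,v)\in B$ and $j\in J_v$. It
is \emph{realized} if $\ell(v)=j$, and its \emph{weight} $\omega(p)=1/s_v$ is
the probability of this event. We write $(e,j)\lhd(e',j')$ if $e$ comes
strictly before $e'$ in the list and $j\ge j'$. This relation is transitive. A
\emph{staircase} is a sequence $p_1\lhd\dots\lhd p_t$, and its weight is
$\omega(p_1)+\dots+\omega(p_t)$. Staircases and their weights do not depend on
the random choices.

\begin{lemma}\label{lm:weight}
Every staircase has weight at most $2\beta$.
\end{lemma}
\begin{proof}
Let $H$ be the set of heads that occur in the staircase. Its edges are
distinct, so each $v\in H$ occurs at most $\deg(v)$ times.
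By~\eqref{eq:choices}, the weight is at most
\[
\sum_{v\in H}\frac{\deg(v)}{s_v}\;\le\;k\sum_{v\in H}y_v .
\]
Keep one placement for each $v\in H$. This leaves a staircase
$((u_i,v_i),j_i)$, $i=1,\dots,t$, with distinct heads. Let $F$ be its edge set.
We claim that $F$ is scattered. Since $u_t<v_t$ and $j_t/N\in I_{v_t}$, we have
\begin{equation}\label{eq:times}
\tau(u_1)\le\dots\le\tau(u_t)<j_t/N\le\dots\le j_1/N .
\end{equation}
No head equals a tail, as heads are light and tails are heavy. A relation
$v_a<u_b$ would give $j_a/N<\tau(u_b)$ by Lemma~\ref{lm:intervals}(ii),
contrary to~\eqref{eq:times}. This proves S.1. For S.2, let $a<b$, and suppose
that $u_a,u_b$ lie on a common chain and that $v_a,v_b$ do as well.
By~\eqref{eq:times} and Lemma~\ref{lm:intervals}(ii), neither $u_b<u_a$ nor
$v_a<v_b$ holds. As $v_a\ne v_b$, we get $u_a\le u_b<v_b<v_a$. This is
impossible, because $(u_a,v_a)$ is a cover edge.

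Now draw $k$ independent chains from the distribution of
Lemma~\ref{lm:intervals}, and let $F'$ consist of the edges of $F$ whose head
lies on at least one of them. All tails are heavy, so $F'$ is $k$-narrow and
scattered. Hence, $|F'|\le\beta$ always holds. Each $v\in H$ has $ky_v<1$, so
its edge belongs to $F'$ with probability
\[
1-(1-y_v)^k\;\ge\;1-\mathrm{e}^{-ky_v}\;\ge\;ky_v/2 .
\]
Taking expectations yields $k\sum_{v\in H}y_v\le2\beta$.
\end{proof}

A bound on the weight does not bound the number of staircases. However, it
allows us to pack all staircases with the same levels into one simplex.

\begin{lemma}\label{lm:binding}
Let $t=N+24\beta$. The probability that $B$ contains a $t$-rainbow is less
than $1/2$.
\end{lemma}
\begin{proof}
Read from the outside in, a $t$-rainbow in $B$ gives a staircase
$p_1\lhd\dots\lhd p_t$ of realized placements with distinct heads. By
independence, a given staircase with distinct heads is realized with
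probability $\prod_i\omega(p_i)$. So it suffices to bound the sum of these
products over all staircases of length $t$.

For a placement $p$, let $\Phi(p)$ be the largest weight of a staircase ending
in $p$, and let $Y_p=(\Phi(p)-\omega(p),\,\Phi(p)]$. By Lemma~\ref{lm:weight},
$Y_p\subseteq(0,2\beta]$. If $p\lhd p'$, then $\Phi(p)+\omega(p')\le\Phi(p')$,
so $Y_p$ lies entirely to the left of $Y_{p'}$. Consequently, the box
$Y_{p_1}\times\dots\times Y_{p_t}$ of a staircase has volume
$\prod_i\omega(p_i)$ and is contained in the simplex
$\{z\in\mathbb{R}^t:0<z_1<\dots<z_t\le2\beta\}$, whose volume is
$(2\beta)^t/t!$.

Two different staircases with the same levels $j_1\ge\dots\ge j_t$ have, at some
position $i$, placements $(e,j_i)$ and $(e',j_i)$ with $e\ne e'$. These two
placements are comparable under $\lhd$, so the two boxes are disjoint. Thus,
each sequence of levels contributes at most $(2\beta)^t/t!$ to the sum. As
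$N\le t$, there are $\binom{N+t-1}{t}\le4^t$ such sequences. The sum is
therefore at most
\[
4^t\,\frac{(2\beta)^t}{t!}\;\le\;\Bigl(\frac{8\mathrm{e}\beta}{t}\Bigr)^t
\;\le\;\Bigl(\frac{\mathrm{e}}{3}\Bigr)^{24}\;<\;\frac12 ,
\]
as required.
\end{proof}

By Lemma~\ref{lm:binding} and its mirror image, there is a choice of levels for
which neither kind of binding edges contains an $(N+24\beta)$-rainbow. For this
choice, every rainbow has at most $\beta+2q(N-1)+2(N+24\beta)$ edges. By I.1
and Lemma~\ref{lm:rainbow},
\begin{equation}\label{eq:main}
\qn(P)\;\le\;2(q+1)\Bigl\lceil\frac{4m}{k}\Bigr\rceil+49\beta .
\end{equation}

Suppose now that $G$ is planar. Since it has no triangles, $m\le2n$. By
Lemmas~\ref{lm:graphs} and~\ref{lm:narrow}, we may take $q=49$ and $\beta=4k$.
For $k=\lceil2\sqrt n\rceil$, the right-hand side of~\eqref{eq:main} is at most
\[
100\,(4\sqrt n+1)+196\,(2\sqrt n+1)=792\sqrt n+296 .
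\]
This is at most $800\sqrt n$ if $\sqrt n\ge37$. For smaller $n$, the trivial
bound $n/2$ is already below $800\sqrt n$. We have proved our main result.

\begin{theorem}\label{thm:upper}
Every $n$-element poset with a planar cover graph, and in particular every
$n$-element planar poset, has queue number at most $800\sqrt n$.
\end{theorem}

Inequality~\eqref{eq:main} holds for all posets, so it also gives bounds beyond
planarity.

\begin{corollary}\label{cor:more}
Let $P$ be an $n$-element poset with cover graph $G$.
\begin{inparaenum}[(i)]
\item If $G$ has Euler genus $g$, then $\qn(P)=\Oh(\sqrt{(g+1)n})$.
\item If $\qn(G)\le q$, where $q\ge1$, then $\qn(P)=\Oh(q^{4/3}n^{2/3})$. In
particular, $\qn(P)=\Oh(n^{2/3})$ if $G$ belongs to a fixed proper minor-closed
class.
\end{inparaenum}
\end{corollary}
\begin{proof}
Claim~(i) is trivial for $g\ge n$. Otherwise, Euler's formula gives
$m\le2n+2g\le4n$, and we use~\eqref{eq:main} with $q=4g+49$,
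$k=\lceil\sqrt{(g+1)n}\rceil$ and $\beta=4k+2g$. For~(ii), we have $m\le2qn$ by
Lemma~\ref{lm:rainbow}, and we use $k=\lceil(q^2n)^{1/3}\rceil$ and
$\beta=k^2$. The last statement follows from Lemma~\ref{lm:graphs}.
\end{proof}

\myparagraph{Differences with earlier level-based layouts.}
In the layouts of Alam et al.~\cite{ABGKP18}, the embedding fixes the levels,
and the binding edges are controlled through the order of the components
within each level. The $\Oh(h)$ bound~\cite{DJMMUW20,KMU18} also uses fixed
levels, obtained by repeatedly removing all minimal elements; it pays for every
level. In our construction, the order within a level is already committed to
$\pi$, so the binding edges are controlled through the choice of the levels
themselves. Lemma~\ref{lm:intervals} provides the room for this choice: an
element has few admissible levels only if it is likely to lie on the random
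chain, and Lemma~\ref{lm:narrow} limits how many such elements a rainbow can
involve.

\section{The Lower Bound}
\label{sec:lower-bound}

We now show that Theorem~\ref{thm:upper} is not a consequence of the number of
cover edges alone. We construct a poset with $h$ pairs of levels, each of which
forces a rainbow of size $\Omega(\sqrt{m/h})$, and we force these $h$ rainbows
to nest. Placing the levels completely above one another would turn the
relevant cover edges into transitive ones. We therefore join consecutive levels
by sparse expanders, a device that Fox~\cite{Fox06} used for a different
extremal problem on posets. The following standard fact suffices.

\begin{lemma}\label{lm:expander}
For every positive multiple $K$ of $4$, there is a bipartite graph of maximum
degree at most $20$ with $K$ vertices on each side, in which any two sets of
$K/4$ vertices on opposite sides are joined by an edge.
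\end{lemma}
\begin{proof}
Take the union of $20$ independent uniformly random perfect matchings. One
matching has no edge between two given sets with probability at most
$(3/4)^{K/4}$. There are at most $4^K$ pairs of sets, and
$4^K(3/4)^{5K}<1$.
\end{proof}

Let $h$ be a large integer, and put $r=400^h$, $K=4r^4$ and $t=2r^3$. Take
disjoint \emph{levels} $A_1,\dots,A_h,B_1,\dots,B_h$ of $K$ elements each. For
every $i<h$, add one copy of the graph of Lemma~\ref{lm:expander} directed from
$A_i$ to $A_{i+1}$, and one copy directed from $B_{i+1}$ to $B_i$. For every
$i\le h$, we will also add arcs from $A_i$ to $B_i$, called \emph{cross arcs}.
The resulting digraph is acyclic, and we let $P_h$ be its reachability order.

A cross arc is \emph{redundant} if it is not a cover edge of $P_h$. A
\emph{block system} of a level is a sequence of $t$ disjoint subsets of it,
each of size $r$. Note that a block system covers $tr=K/2$ elements.

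\begin{lemma}\label{lm:cross}
For all sufficiently large $h$, the cross arcs can be chosen so that
\begin{enumerate}[{R.}1]
\item there are at most $64hr^6$ cross arcs;
\item at most $t^2/4$ cross arcs are redundant;
\item for every $i$ and all block systems $X_1,\dots,X_t$ of $A_i$ and
$Z_1,\dots,Z_t$ of $B_i$, at least $t^2/2$ of the pairs $(X_a,Z_b)$ are joined
by a cross arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Include each of the $hK^2$ possible cross arcs independently with probability
$r^{-2}$. Their expected number is $16hr^6$, so R.1 fails with probability at
most $1/4$ by Markov's inequality.

If a cross arc $(u,v)$ from $A_i$ to $B_i$ is redundant, then there is a longer
directed path from $u$ to $v$. This path contains exactly one cross arc
$(u',v')$, which goes from $A_j$ to $B_j$ for some $j>i$. By the degree bound,
the number of candidates for $(u',v')$ is at most
$\sum_{d=1}^{h-1}20^{2d}\le r$. So the expected number of redundant arcs is at
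most $hK^2\cdot r\cdot r^{-4}=16hr^5$. Since $t^2/4=r^6$, R.2 fails with
probability at most $16h/r$.

Finally, fix $i$ and two block systems. Each of the $t^2$ pairs of blocks has no
cross arc with probability $(1-r^{-2})^{r^2}\le1/\mathrm{e}$, and these events
are independent. By Hoeffding's inequality, more than half of them occur with
probability at most $\exp(-2(1/2-1/\mathrm{e})^2t^2)\le\exp(-t^2/30)$. A level
has at most $(t+1)^K$ block systems. Hence, R.3 fails with probability at most
\[
h\,(t+1)^{2K}\exp(-t^2/30)=\exp\bigl(\Oh(r^4\log r)-2r^6/15\bigr).
\]
For large $h$, the three failure probabilities sum to less than $1$.
\end{proof}

Fix such cross arcs, and let $\prec$ be any linear extension of $P_h$. The
\emph{core} of a level is what remains after removing its first $K/4$ and its
last $K/4$ elements in $\prec$. By Lemma~\ref{lm:expander}, one of the last
$K/4$ elements of $A_i$ is smaller in $P_h$ than one of the first $K/4$
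elements of $A_{i+1}$. So the whole core of $A_i$ precedes the whole core of
$A_{i+1}$. In the same way, the core of $B_{i+1}$ precedes the core of $B_i$.

For each $i$, cut the cores of $A_i$ and $B_i$ along $\prec$ into consecutive
blocks $X_1,\dots,X_t$ and $Z_1,\dots,Z_t$ of size $r$. By R.2 and R.3, at least
$t^2/4$ pairs $(X_a,Z_b)$ are joined by a cover edge. The sum $a+b$ takes fewer
than $2t$ values, so at least $t/8$ of these pairs have the same sum. Select
one cover edge from each of them. As $a$ grows, the tails of the selected edges
move to the right and their heads move to the left. By the order of the cores,
the same happens when we pass from $i$ to $i+1$. Since every tail precedes its
own head, the edges selected for $i=1,\dots,h$ form a single rainbow. Thus,
\[
\qn(P_h)\;\ge\;ht/8\;=\;hr^3/4 .
\]

Let $m$ be the number of cover edges of $P_h$. We have seen that
$m\ge t^2/4=r^6$, and R.1 gives $m\le64hr^6+40hK\le65hr^6$. For large $h$, it
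follows that $\ln m\le37h$. Hence $\sqrt{m\ln m}\le50hr^3$, and we obtain the
following.

\begin{theorem}\label{thm:lower}
For infinitely many $m$, there is a poset with $m$ cover edges and queue number
at least $\frac1{200}\sqrt{m\ln m}$.
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

We determined the order of growth of the queue number of planar posets, and we
showed that the square-root bound in the number of edges fails for general
posets. Three questions remain. First, the constant in Theorem~\ref{thm:upper}
is far from the lower bound of about $1/\sqrt3$. Do $\lceil\sqrt n\rceil$ queues
suffice for every planar poset? Second, can the exponent $2/3$ in
Corollary~\ref{cor:more} be lowered to $1/2$, at least for cover graphs of
bounded treewidth? Our proof of Lemma~\ref{lm:narrow} depends on an embedding.
Third, is there an $\varepsilon>0$ such that some posets with $m$ cover edges
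need $\Omega(m^{1/2+\varepsilon})$ queues?

\begin{thebibliography}{99}

\bibitem{ABGKP18}
Alam, J.M., Bekos, M.A., Gronemann, M., Kaufmann, M., Pupyrev, S.: Queue layouts
of planar 3-trees. Algorithmica 82(9), 2564--2585 (2020). arXiv:1808.10841

\bibitem{ABGKP20}
Alam, J.M., Bekos, M.A., Gronemann, M., Kaufmann, M., Pupyrev, S.: Lazy queue
layouts of posets. In: GD 2020, pp. 55--68. Springer (2020). arXiv:2008.10336

\bibitem{CFJJM13}
Cardinal, J., Fiorini, S., Joret, G., Jungers, R.M., Munro, J.I.: Sorting under
partial information (without the ellipsoid algorithm). Combinatorica 33(6),
655--697 (2013)

\bibitem{CKLMS90}
Csisz\'ar, I., K\"orner, J., Lov\'asz, L., Marton, K., Simonyi, G.: Entropy
splitting for antiblocking corners and perfect graphs. Combinatorica 10(1),
27--40 (1990)

\bibitem{DJMMUW20}
Dujmovi\'c, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood, D.R.:
Planar graphs have bounded queue-number. J. ACM 67(4), 22:1--22:38 (2020)

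\bibitem{DW04}
Dujmovi\'c, V., Wood, D.R.: On linear layouts of graphs. Discrete Math. Theor.
Comput. Sci. 6(2), 339--358 (2004)

\bibitem{FUW21}
Felsner, S., Ueckerdt, T., Wille, K.: On the queue-number of partial orders. In:
GD 2021, pp. 231--241. Springer (2021). arXiv:2108.09994

\bibitem{Fox06}
Fox, J.: A bipartite analogue of Dilworth's theorem. Order 23, 197--209 (2006)

\bibitem{HP97}
Heath, L.S., Pemmaraju, S.V.: Stack and queue layouts of posets. SIAM J.
Discrete Math. 10(4), 599--625 (1997)

\bibitem{HR92}
Heath, L.S., Rosenberg, A.L.: Laying out graphs using queues. SIAM J. Comput.
21(5), 927--958 (1992)

\bibitem{KK95}
Kahn, J., Kim, J.H.: Entropy and sorting. J. Comput. Syst. Sci. 51(3), 390--399
(1995)

\bibitem{KMU18}
Knauer, K., Micek, P., Ueckerdt, T.: The queue-number of posets of bounded width
or height. In: GD 2018, pp. 200--212. Springer (2018). arXiv:1806.04489

\bibitem{Pem92}
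Pemmaraju, S.V.: Exploring the powers of stacks and queues via graph layouts.
Ph.D. thesis, Virginia Tech (1992)

\bibitem{Pup26}
Pupyrev, S.: Tripod reordering: A 33-queue layout of planar graphs.
arXiv:2611.14817 (2026)

\end{thebibliography}

\end{document}
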